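\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\eps{\epsilon}
\def\cl{{\rm cl}}
\def\Pcal{{\cal P}}
\def\Fcal{{\cal F}}

\title{Matroid intersection in one-ended amenable unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a factor of iid version of Edmonds' matroid intersection theorem for one-ended amenable unimodular random graphs. If two matroids on such a graph have a fractional common base that tolerates small local perturbations, then they have a factor of iid common independent set whose density is exactly that of a base. In the quasi-transitive case, for connected pairs of local matroids, it is enough that Edmonds' inequalities hold strictly for invariant sets. An exact result of this kind was known for bipartite matchings \cite{BKS}. With two ends the statement is false, but a half-integral solution still exists.
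\end{abstract}

\vspace{0.3in}

Tim\'ar \cite{T} proved that an amenable unimodular random graph with one end has a factor of iid (fiid) spanning tree with one end. A main use of such a tree is to carry errors off to infinity, and thereby to turn approximate solutions of combinatorial problems into exact ones. In this way Bowen, Kun and Sabok \cite{BKS} showed that one-ended regular hyperfinite bipartite graphings have measurable perfect matchings, which fails with two ends \cite{La} and without hyperfiniteness \cite{K}. For finite graphs, spanning trees and bipartite matchings are both covered by the matroid intersection theorem of Edmonds \cite{E}. Measurable matroids and their min-max theorems have been developed by Lov\'asz \cite{Lo} and by B\'erczi, Imolay and Schweitzer \cite{BIS}, but already for matchings the optimum in such a theorem need not be attained. We show that in the one-ended amenable case it is attained, for arbitrary matroids, under a strict feasibility condition.

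Our matroids have ground set $V(G)$ and are finitary, that is, their circuits are finite. (For matroids on edges, pass to the line graph.) They are regarded as part of the network, so isomorphisms have to preserve them. The {\it density} of a random set is the probability that it contains the root $o$. A {\it random base} of $M$ is a measurable rule, commuting with isomorphisms, that assigns to the network with its iid labels a probability measure on the bases of $M$. The marginals of this measure form a fiid function $V(G)\to[0,1]$, and the functions that arise in this way are the {\it fractional bases} of $M$. They form a convex set. As we will see, in the amenable case all random bases have the same density $\rho(M)$, and no fiid independent set has a larger one.

A {\it flow} is an antisymmetric function $\phi$ on the directed edges of $G$, and $\partial\phi(v):=\sum_w\phi(v,w)$. Call the pair $M_1,M_2$ {\it flexible} if there is a $\delta>0$ such that for every fiid flow with $|\phi|\le\delta$ we can write
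$$\partial\phi=y_1-y_2,\qquad\text{where $y_i$ is a fractional base of $M_i$.}$$
The case $\phi=0$ asks for a fractional common base, and gives $\rho(M_1)=\rho(M_2)$.

\begin{theorem}\label{main}
Let $(G,M_1,M_2)$ be an ergodic amenable unimodular random network such that $G$ has one end almost surely and the pair $M_1,M_2$ is flexible. Then there is a factor of iid subset of $V(G)$ that is independent in both matroids and has density $\rho(M_1)=\rho(M_2)$.
\end{theorem}

For example, on the edges of a $d$-regular graph with a given bipartition, let $M_1$ allow one edge at each black vertex and $M_2$ one at each white vertex. This pair is flexible with $\delta=1/d^2$, as one sees by perturbing the constant $1/d$. So the theorem contains the fiid form of the matching theorem quoted above. On the bi-infinite path the same pair is flexible but has no fiid solution, because a reflection interchanges the two perfect matchings. Hence one end is needed.

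In the quasi-transitive case flexibility follows from finitely many inequalities. Call a matroid {\it local} if for some $R$ each of its circuits is connected in the $R$th power of $G$. Graphic matroids, generic rigidity matroids, and the simplicial matroids of locally finite complexes are of this kind. For an invariant set $S$, let $\rho_i(S)$ be the supremum of the densities of invariant random $M_i$-independent subsets of $S$. If a common independent set has density $\rho$, then clearly $\rho_1(S)+\rho_2(V\setminus S)\ge\rho$, which is Edmonds' condition.

\begin{corollary}\label{edmonds}
Let $G$ be a one-ended amenable graph with local matroids $M_1,M_2$ on $V=V(G)$, and suppose that $(G,M_1,M_2)$ is quasi-transitive. Suppose that the circuits of the two matroids together form a connected hypergraph on $V$, that $\rho_1(V)=\rho_2(V)=\rho$, and that
$$\rho_1(S)+\rho_2(V\setminus S)>\rho\qquad\text{for every invariant set }S\ne\emptyset,V.$$
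Then there is a factor of iid common independent set of density $\rho$.
\end{corollary}

All the flexibility may come from one of the two matroids, and then the other one need not be local. Thus spanning forests can meet exactly any matroid constraint that they meet on average:

\begin{corollary}\label{forest}
Let $d\ge2$, and let $M$ be an ergodic translation invariant random matroid on the edges of $\Z^d$ that has the constant $1/d$ as a fractional base. Then there is a factor of $M$ and iid labels that is a spanning forest with only infinite trees, is independent in $M$, and has density $\rho(M)$. In particular, for any ergodic invariant partition of the edges into $d$-tuples, such a forest can take exactly one edge from every $d$-tuple.
\end{corollary}

Without one-endedness or flexibility we lose only a factor of 2 in the denominators. Write $r_i$ for the rank function of $M_i$, and $w(S):=\sum_{v\in S}w(v)$.

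\begin{proposition}\label{half}
If an ergodic amenable unimodular network $(G,M_1,M_2)$ has a fractional common base, then there is a fiid function $h:V(G)\to\{0,1/2,1\}$ with $\E(h(o))=\rho(M_1)$ and $h(S)\le\min(r_1(S),r_2(S))$ for every finite $S$.
\end{proposition}

Two limitations should be pointed out. First, the set in Theorem \ref{main} has the density of a base, but it cannot be required to be a base. Take the Cayley graph of the lamplighter group whose two generators step to the right, with and without switching the lamp. Let $M_1$ be its graphic matroid, and let $M_2$ allow one outgoing edge at each vertex. There is a single orbit of edges, and Corollary \ref{edmonds} applies. In a common base any two forward paths would merge, and this is impossible when they differ in a lamp that both have left behind. Second, $\delta$ has to be uniform. The rounding theorem of \cite{BKS} for matchings is stated without such uniformity, and we do not recover it in that generality.

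The outline of the proof comes from \cite{BKS}: move to an extreme point, observe that its fractional part lies on lines, perturb it at random along the lines, and repair the damage by mixing in a little of a strictly feasible point. Two things go wrong for general matroids. Changes made in different finite regions interact through long circuits, and once we decouple them the polytopes are no longer integral. This is handled by Lemmas \ref{chains} and \ref{classes}, the first of which is a stable form of the usual uncrossing proof of Edmonds' theorem. Furthermore, the lines that we get are not paths of $G$, and may jump arbitrarily far. This is handled by Lemma \ref{reroute}, where the one-ended tree of \cite{T} is used.

For unimodularity, amenability and the Mass Transport Principle (MTP) we refer to \cite{AL}. Graphs are connected and have finite expected degree. Amenability provides a fiid sequence $(\Pcal_n)$ of coarser and coarser partitions of $V(G)$ into finite classes, such that any two vertices are eventually in the same class. Each label is split into infinitely many independent layers. Every step below uses finitely many fresh layers, and $\Fcal$ stands for the $\sigma$-field generated by the rooted network and the layers used before the step in question. The $\Pcal_n$ and the tree of \cite{T} use the first layer. A fractional base remains one if we average it over some of the layers, so we may assume that those given by flexibility depend only on the layers that $\phi$ depends on. Choices among finitely many options are made with the help of the labels.

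Let $I$ be a random base of $M$, let $\cl$ be the closure operator of $M$, and let $A_n$ be the class of $o$ in $\Pcal_n$. Since circuits are finite,
\begin{equation}\label{span}
\P\bigl(o\notin\cl(I\cap A_n)\bigr)\to0 .
\end{equation}
An independent set has at most $|I\cap A_n|$ elements in $\cl(I\cap A_n)$. By the MTP and \eqref{span}, no jointly unimodular independent set has larger density than $I$. This justifies the definition of $\rho(M)$.

For a fiid function $y$ with values in $[0,1]$, put $U(y):=\E\bigl(y(o)(1-y(o))\bigr)$.

\begin{lemma}\label{reduction}
Suppose that $M_1$ and $M_2$ have a fractional common base. Suppose further that for every $\Fcal$-measurable fractional common base $y$ and every $\lambda\in(0,1)$, fresh labels can be used to get a fractional common base $y'$ with
\begin{equation}\label{step}
\bigl|\E(y'(o)\mid\Fcal)-y(o)\bigr|\le\lambda\qquad\text{and}\qquad U(y')\le U(y)-U(y)^3/576+\lambda .
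\end{equation}
Then there is a fiid common independent set of density $\rho(M_1)$.
\end{lemma}

\begin{proof}
Apply the assumption repeatedly with $\lambda=2^{-n}$, to get a sequence $(y_n)$. Then $y_n(o)$ is a bounded martingale plus the partial sums of an absolutely convergent series, so it converges almost surely. Summing the second inequality shows that $\sum U(y_n)^3<\infty$. Hence the $y_n$ converge to the indicator of a fiid set $B$, of density $\rho(M_1)$. For every circuit $C$ of either matroid we have $y_n(C)\le|C|-1$, so $B$ does not contain $C$.
\end{proof}

The rest of the proof of Theorem \ref{main} is the construction of $y'$. We begin with a finite statement. The {\it base polytope} of a real submodular function $f$ on the subsets of a finite set $A$, with $f(\emptyset)=0$, is
$$\{w\in\R^A:\ w(A)=f(A),\ w(S)\le f(S)\text{ for all }S\subset A\}.$$
We use the following standard facts; see Section 3 of \cite{F}. The vertices are the greedy vectors of the linear orders of $A$. The polytope of a positive combination of submodular functions is the corresponding Minkowski combination. For every face there is a partition of $A$ into {\it blocks} $K$ such that the face is a product of base polytopes $P_K\subset\R^K$ of dimension $|K|-1$.

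Write $\|s\|$ for the distance of $s\in\R$ from $\Z$. A {\it chain} is a finite nonempty sequence of distinct elements. The successor of $u$ in its chain is $u^+$, and the pair $(u,u^+)$ is a {\it link}. Functions on links are written as functions of $u$.

\begin{lemma}\label{chains}
Let $P_1,P_2\subset\R^A$ be base polytopes. Let $\eta_i$ be the largest $\ell^1$-distance of a vertex of $P_i$ from $\Z^A$, and $\eta:=\eta_1+\eta_2$. Let $z$ be a vertex of $P_1\cap P_2$, and $\theta>0$. Then there are at most $4\eta/\theta$ disjoint chains in $A$, whose links alternate between two types, 1 and 2, and there are numbers $\omega(u)\in[0,\theta]$ on the links with $\sum\omega(u)\le\eta$, such that:
\begin{enumerate}
\item Every $u$ with $\|z(u)\|\ge3\theta$ is in a chain, and every $u$ in a chain has $\|z(u)\|\ge2\theta$.
\item $\|z(u)+z(u^+)\|\le\omega(u)$ for every link.
\item For $i=1,2$, the vector $z+\sum t(u)(\one_u-\one_{u^+})$, summed over the links of type $i$, is in $P_i$ whenever
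$$|t(u)|\le\min\bigl(\|z(u)\|,\|z(u^+)\|\bigr)-\omega(u)$$
for all these links. In particular this holds whenever $|t|\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the face of $P_i$ that has $z$ in its relative interior. Form the bipartite multigraph whose nodes are the blocks of these two faces, and in which each $u\in A$ is an edge between the two blocks that contain it. The alternating $\pm1$ vector along a cycle would have sum 0 on every block, so it would be parallel to both faces. As $z$ is a vertex of $P_1\cap P_2$, the multigraph is therefore a forest.

Give the node $K$ the weight $\eta_K$, the largest $\ell^1$-distance of a vertex of $P_K$ from $\Z^K$. A product of vertices of the $P_K$ is a vertex of $P_i$, so the total weight is at most $\eta$. Also, $\|z(K)\|\le\eta_K$. An edge $u$ splits its tree into two sides, and the alternating sum of the $z(K)$ over either side is $\pm z(u)$. Thus
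\begin{equation}\label{side}
\|z(u)\|\text{ is at most the weight of either side of }u.
\end{equation}

Call an edge {\it heavy} if both of its sides have weight at least $\theta$, and let $H$ be the forest of heavy edges. By \eqref{side}, every $u$ with $\|z(u)\|\ge\theta$ is heavy. Within each tree the heavy edges form a subtree. The sides belonging to different leaves of $H$ are disjoint, so $H$ has at most $\eta/\theta$ leaves. For a node $K$ of $H$, let $\omega_K$ be the weight of the component of $K$ that remains when all heavy edges are deleted. These components are distinct, so $\sum\omega_K\le\eta$. By \eqref{side},
\begin{equation}\label{light}
\eta_K+\sum_{u\in K\text{ not heavy}}\|z(u)\|\le\omega_K .
\end{equation}
Call $K$ {\it regular} if it has exactly two heavy edges $u,v$ and $\omega_K\le\theta$. In this case \eqref{light} gives
\begin{equation}\label{pair}
\bigl|\,\|z(u)\|-\|z(v)\|\,\bigr|\le\|z(u)+z(v)\|\le\omega_K .
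\end{equation}
The $H$-degrees of the nodes that are not regular add up to at most $6\eta/\theta$. Indeed, the leaves contribute at most $\eta/\theta$, the nodes of degree at least 3 contribute at most three times as much as the leaves, and those of degree 2 at most $2\eta/\theta$. So cutting $H$ at these nodes leaves at most $3\eta/\theta$ paths. Orient each of them.

Our chains are the maximal runs of consecutive edges of these paths on which $\|z\|\ge2\theta$ and which contain an edge with $\|z\|\ge3\theta$. If a chain does not reach the end of its path, then $\|z\|$ drops by more than $\theta$ between one of its edges and the edge that follows the chain. By \eqref{pair}, the $\omega_K$ of the nodes in between add up to more than $\theta$. These sets of nodes are disjoint for different chains, so there are at most $3\eta/\theta+\eta/\theta$ chains. Each link $(u,u^+)$ belongs to its own regular node $K$. Let $\omega(u):=\omega_K$, and give the link type $i$ if $K$ is a block for $P_i$. Items 1 and 2 are now clear.

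Since the face is a product, it is enough to check item 3 in a single $P_K$. This polytope is defined by its total sum and the inequalities $w(S)\le f_K(S)$, where $f_K(S):=\max_{w\in P_K}w(S)$. The maximum is attained at a vertex, so $\|f_K(S)\|\le\eta_K$. Only the sets $S$ that contain exactly one of $u$ and $u^+$ are affected. For these, \eqref{light} gives
$$f_K(S)-z(S)\ge\|f_K(S)-z(S)\|\ge\min\bigl(\|z(u)\|,\|z(u^+)\|\bigr)-\omega_K ,$$
as required.
\end{proof}

Next we cut the infinite problem into finite ones to which Lemma \ref{chains} applies with a small $\eta$.

\begin{lemma}\label{classes}
Let $y$ be an $\Fcal$-measurable fractional common base and $\beta>0$. For large enough $n$, one can assign base polytopes $P_1(A),P_2(A)$ to the classes $A$ of $\Pcal_n$, and use fresh labels to define a function $z$, so that:
\begin{enumerate}
\item Every fiid function $w$ with $w|_A\in P_i(A)$ for all $A$ is a fractional base of $M_i$.
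\item $z|_A$ is a vertex of $P_1(A)\cap P_2(A)$, and $\E(z(o)\mid\Fcal)=y(o)$.
\item If $\eta(A)$ is defined as in Lemma \ref{chains}, then $\E\bigl(\eta(A_n)/|A_n|\bigr)\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and let $I$ be a random base of $M_i$ with marginals $y$, whose law depends only on the layers used so far. For a class $A$, let $F_A:=A\cap\cl(I\cap A)$. Define $P_i(A)$ as the base polytope of
$$S\mapsto\E\bigl(r_i(S\cap F_A)\mid\Fcal\bigr),\qquad S\subset A.$$
This is the average, over the finitely many values of $I\cap A$, of the polytopes spanned by the bases of $F_A$. It contains $y|_A$. So we can let $z|_A$ be a random vertex of $P_1(A)\cap P_2(A)$ with mean $y|_A$, which gives item 2.

If $w|_A\in P_i(A)$, then given $I\cap A$ we can choose a random base $J_A$ of $F_A$ so that its marginals, averaged over $I$, are $w|_A$. Do this independently in all classes. Replacing $I\cap A$ by $J_A$ in finitely many classes keeps $I$ a base, because the two sets have the same closure and the same size. As circuits are finite, $\bigcup_AJ_A$ is independent. It spans $I$, so it is a base. This proves item 1.

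A vertex of $P_i(A)$ is $\E(\one_{B'}\mid\Fcal)$, where $B'$ is the greedy base of $F_A$ for some fixed order of $A$. Let $B$ be the greedy base of $A$ for the same order. Then $B\cap F_A\subset B'$ and $|B'|\le|B|$, so $|B\triangle B'|\le2|A\setminus F_A|$. Hence the vertex is within $2\E(|A\setminus F_A|\mid\Fcal)$ of the integer vector $\one_B$. Item 3 follows from the MTP and \eqref{span}.
\end{proof}

Given disjoint chains in $V(G)$ and a function $t$ on their links, put $\partial t:=\sum t(u)(\one_u-\one_{u^+})$, and let $t(u)=0$ if $u$ has no successor. The next lemma says that if the chains are long, then they carry a large random $t$ whose boundary is also the boundary of a small flow on $G$. Nothing is assumed about the distance between $u$ and $u^+$.

\begin{lemma}\label{reroute}
Let $G$ be as in Theorem \ref{main}. For every positive integer $k$ and every $\eps>0$ there is a $\gamma>0$ with the following property. Consider any $\Fcal$-measurable fiid family of disjoint chains in $V(G)$ whose last elements have density at most $\gamma$. Then fresh labels can be used to define a function $t$ on the links and a flow $\phi$ on $G$ such that $\partial t=\partial\phi$, $|t|\le k$, $|\phi|\le2$, $\E(t(o)\mid\Fcal)=0$, and
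$$\E\bigl(t(o)^2\bigr)\ge\frac{k^2}{2}\bigl(\P(o\text{ is in a chain})-\eps\bigr).$$
\end{lemma}

\begin{proof}
Let $T$ be a fiid one-ended spanning tree of $G$ (Theorem 1 in \cite{T}). Every vertex $v$ has a parent and finitely many descendants, among which we count $v$ itself. The {\it height} of $v$ is its largest distance in $T$ from a descendant.

Let $m:=k^2$ and $\beta:=\eps/(9m^2)$. We choose integers $0=h_1<\dots<h_{m+1}$ and $L_1,\dots,L_m$ as follows. Let $T_j$ consist of the edges that join a vertex of height less than $h_j$ to its parent, and let $T_j(v)$ be the component of $v$ in $T_j$. This component is finite, and it has exactly one vertex of height at least $h_j$, its {\it top}. Put $L_0:=1$. Given $h_j$ and $L_{j-1}$, choose first $L_j$ and then $h_{j+1}$ so large that
\begin{equation}\label{param}
L_j\ge L_{j-1}/\beta,\qquad\E\min\bigl(1,|T_j(o)|/L_j\bigr)\le\beta,\qquad L_j\,\P(o\text{ has height at least }h_{j+1})\le\beta .
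\end{equation}
Finally, let $\gamma:=\beta/L_m$.

Now suppose that the chains are given. Assign each component of $T_{m+1}$ to the class of $\Pcal_n$ that contains its top, and call the resulting finite sets {\it cells}. Delete the links between different cells, and set $t=0$ on them. If $n$ is large, then the last elements of the new chains have density at most $2\gamma$. From here on we work in each cell separately.

For every chain and every $j\le m$, choose a uniform residue modulo $L_j$ independently. Call the elements of the chain whose position has this residue {\it $j$-marks}. A {\it $j$-segment} is the part of a chain from one $j$-mark to the next, so it has $L_j$ links. A $j$-mark $v$ is {\it spoiled} if $T_i(v)$ contains an $i$-mark for some $i<j$. A $j$-segment is {\it usable} if neither of its ends is spoiled and it contains no $i$-mark with $i>j$.

Start from $t=0$ and $\phi=0$, and perform rounds $j=m,m-1,\dots,1$. At the beginning of round $j$, the function $t$ is constant on each usable $j$-segment. Call such a segment {\it active} if $|t|<k$ on it. Consider the multigraph whose nodes are the components of $T_{j+1}$ in the cell, and in which each active segment is an edge between the components of its two ends. Remove cycles from it one at a time, including loops and double edges, until a forest is left. Call the removed segments {\it chosen}. Every component of $T_{j+1}$ contains an even number of ends of chosen segments, counted with multiplicity. Let $J$ be the set of those edges of $T_{j+1}$ whose lower endpoint has an odd number of such ends among its descendants. If we regard each chosen segment as a single edge between its ends, then these edges together with $J$ form a multigraph with even degrees. Take an Eulerian orientation of it, reverse the whole orientation with probability $1/2$, and send a unit flow along it. Add the part on the chosen segments to $t$, and subtract the part on $J$ from $\phi$. This preserves $\partial t=\partial\phi$ and $|t|\le k$.

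Let us check that $|\phi|\le2$ at the end. Consider the edge from $v$ to its parent, where the height of $v$ is in $[h_i,h_{i+1})$. (Edges outside $T_{m+1}$ are never used.) It can be used in round $j$ only if $j\ge i$ and some descendant of $v$ is an end of a usable $j$-segment. Suppose that it is used in two rounds $j'>j>i$. All descendants of $v$ are in a single component of $T_j$, and they include a $j$-mark. So every $j'$-mark among them is spoiled, a contradiction. Thus the edge is used in at most two rounds.

The successive values of $t(o)$ form a martingale with steps $0$ and $\pm1$. Hence $\E(t(o)\mid\Fcal)=0$ and $\E(t(o)^2)=\E(N)$, where $N$ is the number of nonzero steps. Say that $o$ {\it fails} in round $j$ if it is in a chain, but $(o,o^+)$ is not a link of a usable $j$-segment that is either inactive or chosen. By the MTP and \eqref{param}, the four possible reasons have the following probabilities.
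\begin{enumerate}
\item There is no $j$-segment with the link $(o,o^+)$. This affects at most $2L_j$ elements of each chain, so it has probability at most $4L_j\gamma\le4\beta$.
\item The segment has a spoiled end. The marks of different levels are independent, so the spoiled $j$-marks have density at most $m\beta/L_j$. The probability is therefore at most $2m\beta$.
\item The segment contains an $i$-mark with $i>j$. This has probability at most $2L_j\sum_{i>j}1/L_i\le2m\beta$.
\item The segment is active but not chosen. In each cell such segments are fewer than the components of $T_{j+1}$, so this has probability at most $\beta$.
\end{enumerate}
So $o$ fails in some round with probability at most $9m^2\beta=\eps$. If $o$ is in a chain and never fails, then either $|t(o)|=k$ at the end or $N=m=k^2$. Consequently
$$2\E(t(o)^2)=\E(t(o)^2+N)\ge k^2\bigl(\P(o\text{ is in a chain})-\eps\bigr).\qedhere$$
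\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the assumption of Lemma \ref{reduction}. Let $y$ and $\lambda$ be given. We may assume that $a:=U(y)$ is positive. Put $\theta:=a/12$, and choose an integer $k\ge2\theta/(\lambda\delta)$, where $\delta$ is the constant of flexibility. Take $\gamma$ from Lemma \ref{reroute} for this $k$ and $\eps=a/2$. Then take $z$ from Lemma \ref{classes} with $\beta=\theta\gamma/4$. It is a fractional common base with conditional mean $y$, so $U(z)\le a$. If $U(z)\le a/2$, then $y':=z$ satisfies \eqref{step}.

Suppose that $U(z)>a/2$. Since $s(1-s)\le\min(\|s\|,1/4)$ on $[0,1]$, we have
$$a/2<3\theta+\P(\|z(o)\|\ge3\theta)/4,\qquad\text{that is,}\qquad\P(\|z(o)\|\ge3\theta)>a .$$
Apply Lemma \ref{chains} in every class. The union of the chains has density at least $a$. By the MTP, their last elements have density at most $4\beta/\theta=\gamma$. So Lemma \ref{reroute} gives $t$ and $\phi$, with $\E(t(o)^2)\ge k^2a/4$. Let $t_i$ be the restriction of $t$ to the links of type $i$, and define
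$$z_1:=z+\frac{\theta}{k}\,\partial t_1,\qquad z_2:=z-\frac{\theta}{k}\,\partial t_2 .$$
By item 3 of Lemma \ref{chains} and item 1 of Lemma \ref{classes}, $z_i$ is a fractional base of $M_i$. Moreover, $z_1-z_2=(\theta/k)\,\partial\phi$. The flow $-\frac{(1-\lambda)\theta}{\lambda k}\phi$ is bounded by $\delta$. By flexibility, its boundary is $y_1-y_2$ for some fractional bases $y_i$ of $M_i$. Therefore
$$y':=(1-\lambda)z_1+\lambda y_1=(1-\lambda)z_2+\lambda y_2$$
is a fractional common base. It is within $\lambda$ of both $z_1$ and $z_2$. These have conditional mean $y$, which gives the first half of \eqref{step}.

Links of the same type are disjoint, so by the MTP
$$\E\bigl((z_1(o)-z(o))^2\bigr)+\E\bigl((z_2(o)-z(o))^2\bigr)=\frac{2\theta^2}{k^2}\,\E(t(o)^2)\ge\frac{\theta^2a}{2}.$$
Choose $i$ so that the $i$th term on the left is at least $\theta^2a/4=a^3/576$. The conditional mean of $z_i$ given $z$ is $z$, hence $U(z_i)\le U(z)-a^3/576$. Finally, $U(y')\le U(z_i)+\lambda$, because $s(1-s)$ is 1-Lipschitz on $[0,1]$. This is the second half of \eqref{step}.
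\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Apply Lemma \ref{classes} repeatedly, with $\beta_n\to0$. The resulting fractional common bases $z_n$ form a bounded martingale, so they converge to some $z$. Let $g$ be a $C$-Lipschitz function on $[0,1]$ with $g(1-s)=-g(s)$ and $|g(s)|\le\|s\|$. We claim that for $i=1,2$, the function $z+g(z)$ is an $L^1$-limit of fractional bases of $M_i$.

Fix $\theta>0$, and apply Lemma \ref{chains} to $z_n$ in each class $A$. On the links of type $i$, let $t(u)$ be $g(z_n(u))$, truncated to the range allowed by item 3. Then $z_n+\partial t$ is a fractional base of $M_i$. By items 1 and 2, $z_n(u)+z_n(u^+)$ is within $\omega(u)$ of 1. So the truncation changes $t(u)$ by at most $2\omega(u)$, and $|g(z_n(u))+g(z_n(u^+))|\le C\omega(u)$. At most two elements of each chain are on no link of type $i$, and outside the chains $|g(z_n)|\le3\theta$. Thus the $\ell^1$-distance between $\partial t$ and $g(z_n)$ in $A$ is at most
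$$3\theta|A|+(C+4+4/\theta)\,\eta(A).$$
The claim follows from the MTP, on letting first $n\to\infty$ and then $\theta\to0$.

Now let $g$ converge pointwise to the function that is $-s$ for $s<1/2$, is $0$ at $1/2$, and is $1-s$ for $s>1/2$. Then $z+g(z)$ converges to a half-integral function $h$. Being a limit of fractional bases of either matroid, $h$ has the required mean and satisfies the rank inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{edmonds}]
An amenable quasi-transitive graph is unimodular \cite{S}, so we only have to prove flexibility.

First we construct invariant random bases of $M_i$. Let $W_n$ be the set of vertices whose $R$-neighborhood lies in a single class of $\Pcal_n$. These sets increase to $V$. By locality, every circuit in $W_n$ lies in a single class. Start from some $n$, and choose a base of $W_n\cap A$ in each class $A$ of $\Pcal_n$. Extend the union of these to a base of $W_{n+1}$, class by class, and continue. In the limit we get an invariant random base. If $n$ is random with unbounded support and the first choices are uniform, then the resulting base $I_i^*$ contains any given finite independent set with positive probability.

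Let $D_i$ be the convex set of the vectors $(\P(o\in I\cap O))_O$, where $O$ runs over the orbits and $I$ is an invariant random base of $M_i$. Let $w$ be a function from the orbits to $[0,1]$. Make the first choices above greedily, in decreasing order of $w$. Then for every $s$, the density of $I\cap\{w>s\}$ is at least $\rho_i(\{w>s\})-\P(o\notin W_n)$. Hence
$$\sup_{x\in D_i}\langle w,x\rangle\ge\int_0^1\rho_i(\{w>s\})\,ds .$$
Suppose that the relative interiors of $D_1$ and $D_2$ are disjoint. Then some $w$ separates them properly, with $\sup_{D_1}\langle w,x\rangle\le\inf_{D_2}\langle w,x\rangle$. All our vectors have sum $\rho$, so $w$ is not constant, and we may assume that $\min w=0$ and $\max w=1$. Applying the last display to $w$ and to $1-w$, we obtain
$$\int_0^1\bigl(\rho_1(\{w>s\})+\rho_2(\{w\le s\})\bigr)\,ds\le\rho,$$
contrary to the hypothesis. So the relative interiors meet. It follows that there are invariant random bases $I_1,I_2$ with the same marginals $x$, such that the law of $I_i$ dominates a positive multiple of the law of $I_i^*$.

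Consider one orbit of triples $(C,u,v)$, where $C$ is a circuit of $M_i$ and $u,v$ are distinct elements of $C$. Give these triples iid priorities, independently of the labels. Call a triple {\it ready} if $C\setminus\{u\}\subset I_i$ and its priority is the highest among the triples whose circuit meets $C$. This has some probability $q>0$. The circuits of ready triples are disjoint, so if we exchange $v$ for $u$ in any family of them, we still have a base. Hence for every fiid function $\psi$ from this orbit to $[0,q]$,
$$x+\sum\psi(C,u,v)(\one_u-\one_v)$$
is a fractional base of $M_i$: perform each ready exchange with probability $\psi/q$. Using the reversed triples and convexity, the same holds for every sufficiently small fiid $\psi$, of either sign, supported on finitely many given orbits of triples.

By the connectedness hypothesis, for each edge $ab$ of $G$ the vector $\one_a-\one_b$ is a sum of vectors $\one_u-\one_v$ that belong to such triples. Fix a sum of this kind for one directed edge in each orbit, and for every other edge take the average of its images under automorphisms. In this way $\partial\phi$ becomes a combination as above, over finitely many orbits of triples, with coefficients bounded by a constant times $\sup|\phi|$. Add the terms that belong to $M_1$ to $x$ to get $y_1$, and subtract those that belong to $M_2$ from $x$ to get $y_2$. If $\sup|\phi|$ is small enough, then these are fractional bases with $y_1-y_2=\partial\phi$.
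\end{proof}

\begin{proof}[Proof of Corollary \ref{forest}]
Let $G$ be the line graph of $\Z^d$, let $M_1$ be the graphic matroid, and let $M_2:=M$. Take the random spanning tree $I_1^*$ of the previous proof, independent of $M$ and invariant under all automorphisms of $\Z^d$. Its expected degree is 2, so its marginals are $1/d$. The unit squares connect the edges of $\Z^d$. So the exchanges used above show that $1/d+\partial\phi$ is a fractional base of $M_1$ whenever $\sup|\phi|$ is small. Taking $y_2=1/d$, we see that the pair is flexible, and Theorem \ref{main} gives a forest of density $1/d$ that is independent in $M$. If it had finite trees, then we could attach a positive density of them to neighboring trees without creating a cycle, and the density would exceed $\rho(M_1)$. In the case of $d$-tuples, the forest has at most one edge in each, and hence exactly one by the MTP.
\end{proof}

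\end{document}
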